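\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Characteristic dependence for random monomial ideals]{A short proof of characteristic dependence for random monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why do the syzygies of a random flag complex depend on the characteristic? Booms-Peot, Erman, and Yang proved that they do, with high probability, when $n^{-1/6}\ll p\leq 1-\epsilon$. We give a short, elementary proof, which finds a complex with torsion one vertex at a time and works in the larger range $n^{-1/4}\ll p\leq 1-\epsilon$.
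\end{abstract}

\maketitle

\section{Introduction}
A monomial ideal makes sense over every field, but its Betti numbers may change with the field. Booms-Peot, Erman, and Yang~\cite{BEY} showed that this is the typical behavior for the Stanley--Reisner ideal of a random flag complex. Their proof rests on an intricate triangulation, which prompts the following:

\begin{question}
Is there a simple reason for torsion to appear in the syzygies of a random flag complex?
\end{question}

One reason is that torsion of any order can be built by adding vertices one at a time, each with at most four neighbors among the earlier ones. A random graph with $np^4\to\infty$ has room for every such step. Following~\cite{BEY}, say that a Betti table \textbf{has $\ell$-torsion} if it changes on passing from $\Q$ to a field of characteristic $\ell$.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$, suppose that $n^{-1/4}\ll p\leq 1-\epsilon$, and let $I_\Delta$ be the Stanley--Reisner ideal of a random flag complex $\Delta\sim\Delta(n,p)$. Each of the following holds with high probability as $n\to\infty$.
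\begin{enumerate}
\item The Betti table of $I_\Delta$ depends on the characteristic.
\item For a fixed $m\geq 2$, the Betti table of $I_\Delta$ has $\ell$-torsion for every prime $\ell$ dividing $m$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.3]{BEY}, which has the same conclusions under the stronger hypothesis $n^{-1/6}\ll p\leq 1-\epsilon$.

We keep the strategy of~\cite{BEY}: find a fixed flag complex with $m$-torsion as an induced subcomplex of $\Delta$, and apply Hochster's formula. In~\cite{BEY}, the complex comes from Newman's telescope and sphere~\cite{newman}, retriangulated in several stages until every vertex has degree at most $12$. It is then located by a second moment argument that extends Bollob\'as's subgraph theorem~\cite{bollobas} to induced subgraphs. We instead bound only the number of \emph{earlier} neighbors of each vertex in a suitable order, and this shortens both steps. Vertices of large degree are harmless if they come first, so a single disk wrapped $m$ times around a square will do. The same order lets us choose the vertices greedily, so we need no variance estimate, subgraph density bound, or threshold theorem.

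The ingredients have precedents. The wrapped disk is the classical Moore space~\cite[Example~2.40]{hatcher}, or $m$-fold dunce cap, which Bolognini, Macchia, Strazzanti, and Welker~\cite{BMSW} use to produce edge ideals with torsion at a given prime. Jin, Xiao, Li, and Lei~\cite[proof of Lemma~4.1]{JXLL} give a flag triangulation of a disk attached along a closed walk, using an inner ring and a center. Our complex is of that form, with the edges of the ring subdivided. Greedy embedding along a vertex order is a standard technique in graph theory; see~\cite{ABHP} for a far more elaborate use. Our contribution is to combine these into a direct proof.

Other arguments reach smaller values of $p$. For $\ell=2$, the range $n^{-11/30}\ll p\leq 1-\epsilon$ is obtained in~\cite[Proposition~6.1]{BEY}, building on~\cite{CFH}. A result of Farber and Nowik~\cite[Theorem~3.1]{FN} implies that every $2$-complex has a subdivision which embeds, with high probability, in $\Delta(n,n^{-a})$ for a given $a<1/3$. Their embeddings need not be induced. Still, their density estimates for iterated subdivisions, together with the induced form of Bollob\'as's theorem, should give a better exponent than ours, at the cost of the tools that we avoid.

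\subsection{Consequences for the asymptotic heuristic}
Motivated by~\cite{EY}, the authors of~\cite{BEY} treat the range $n^{-1/(r-1)}\ll p\ll n^{-1/r}$ as a model for the asymptotic syzygies of an $r$-dimensional variety. Their theorem covers $r\geq 7$, and for these $r$ they conjecture that the Betti table of the $d$-uple embedding of $\mathbb P^r$ depends on the characteristic when $d\gg0$. Theorem~\ref{thm:main} covers $r\geq 5$, so the same heuristic now applies to $\mathbb P^5$ and $\mathbb P^6$. We prove nothing about varieties here.

\smallskip

After fixing notation in \S\ref{sec:background}, we build the complex in \S\ref{sec:construction} and find it inside $\Delta(n,p)$ in \S\ref{sec:appearance}. We deduce Theorem~\ref{thm:main} in \S\ref{sec:betti} and close with two questions in \S\ref{sec:questions}.

\section{Background and Notation}\label{sec:background}

\subsection{Betti tables and Hochster's formula}
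Let $\Delta$ be a simplicial complex on $n$ vertices, and let $\Delta|_\alpha$ be its induced subcomplex on a set $\alpha$ of vertices. For a field $k$, let $S$ be the polynomial ring over $k$ in $n$ variables, and put $\beta^k_{i,j}(\Delta)=\dim_k\Tor_i^S(S/I_\Delta,k)_j$. These numbers form the Betti table, whose $r$th row consists of the entries with $j-i=r$. Apart from basic homology theory, the only result that our proof quotes is Hochster's formula~\cite[Theorem~5.5.1]{BH}:
\[
\beta^k_{j-r,j}(\Delta)=\sum_{|\alpha|=j}\dim_k\tH_{r-1}(\Delta|_\alpha;k).
\]
Homology has integer coefficients unless a field is shown.

\begin{fact}\label{fact:hochster}
If some $\tH_{r-1}(\Delta|_\alpha)$ has an element of prime order $\ell$, then the Betti table of $I_\Delta$ has $\ell$-torsion in row $r$.
\end{fact}

\begin{proof}
Let $k$ have characteristic $\ell$. For any finite complex $Y$, universal coefficients give
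\[
\dim_k\tH_{r-1}(Y;k)\geq\dim_k\bigl(\tH_{r-1}(Y)\otimes k\bigr)\geq\rank\tH_{r-1}(Y)=\dim_\Q\tH_{r-1}(Y;\Q).
\]
The second inequality is strict for $Y=\Delta|_\alpha$. Now apply Hochster's formula with $j=|\alpha|$.
\end{proof}

\subsection{Graphs and flag complexes}
The \textbf{flag complex} of a graph has the cliques of the graph as its faces. Thus induced subgraphs correspond to induced subcomplexes. A graph, or its flag complex, is \textbf{$d$-degenerate} if its vertices can be listed so that each has at most $d$ neighbors earlier in the list.

\subsection{Probability}
In the random graph $G(n,p)$, each pair from $\{1,\dots,n\}$ is an edge with probability $p=p(n)$, independently of the other pairs. Its flag complex is $\Delta(n,p)$. An event holds \textbf{with high probability} if its probability tends to $1$ as $n\to\infty$, and $f\ll g$ means $f/g\to 0$.

\section{Constructing a $4$-degenerate flag complex with $m$-torsion}\label{sec:construction}
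This section supplies the complex that we will look for in $\Delta(n,p)$.

\begin{theorem}\label{thm:Xm}
For each $m\geq 2$, there is a $4$-degenerate flag complex $X_m$ on $8m+5$ vertices with $H_1(X_m)\cong\Z/m\Z$.
\end{theorem}

The idea is to cut a disk into $4m$ sectors and wrap its boundary $m$ times around a square, as in Figure~\ref{fig:Xm}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=15pt,font=\scriptsize}]
\foreach \j in {1,...,8}{
  \begin{scope}[rotate={45*\j}]
  \fill[lightgray] (0,0)--(0:3.2)--(45:3.2)--cycle;
  \end{scope}}
\foreach \j in {1,...,8}{
  \begin{scope}[rotate={45*\j}]
  \draw (0,0)--(22.5:2.2);
  \draw (0:1.5)--(22.5:2.2)--(45:1.5);
  \draw (0:3.2)--(22.5:2.2)--(45:3.2);
  \draw[ultra thick] (0,0)--(0:3.2)--(45:3.2);
  \end{scope}}
\foreach \j/\a in {1/1,2/2,3/3,4/4,5/1,6/2,7/3,8/4}{
  \node[vtx] at ({45*\j}:3.2) {$x_{\a}$};
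  \node[vtx] at ({45*\j}:1.5) {$y_{\j}$};
  \node[vtx] at ({45*\j+22.5}:2.2) {$w_{\j}$};}
\node[vtx] at (0,0) {$z$};
\end{tikzpicture}
\caption{The complex $X_2$, with boundary vertices and edges identified according to their labels. The thick edges form $\Gamma$.}
\label{fig:Xm}
\end{figure}

\begin{proof}
\emph{Construction.} Subscripts on $x$ are read modulo $4$, and all other subscripts modulo $4m$. Let $\Gamma$ be the graph consisting of a $4$-cycle $\gamma=x_1x_2x_3x_4$, a vertex $z$, and $4m$ spokes $s_1,\dots,s_{4m}$, where $s_j$ is a path $z\,y_j\,x_j$ through a new vertex $y_j$. Consecutive spokes determine a $5$-cycle
\[
P_j=z\,y_j\,x_j\,x_{j+1}\,y_{j+1}.
\]
For each $j$, add a vertex $w_j$ adjacent to exactly the five vertices of $P_j$. Let $X_m$ be the flag complex of the resulting graph. It has $8m+5$ vertices.

\emph{Degeneracy.} List $x_1,\dots,x_4,z$ first, then all the $w_j$, and then all the $y_j$. Each of the first five vertices has at most two earlier neighbors. The earlier neighbors of $w_j$ are $z,x_j,x_{j+1}$, and those of $y_j$ are $z,x_j,w_{j-1},w_j$.

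\emph{Homology.} The graph $\Gamma$ has no triangles, so no $P_j$ has a chord. Also, no two of the $w_j$ are adjacent. Hence $X_m$ is $\Gamma$ with a disk, the cone with apex $w_j$, attached along each $P_j$. It follows that
\[
H_1(X_m)=H_1(\Gamma)/\langle P_1,\dots,P_{4m}\rangle.
\]
Build $\Gamma$ from $\gamma\cup s_1$ by adding $s_2,\dots,s_{4m}$ in turn. Each new spoke $s_{j+1}$ is a path attached at its two ends to a connected graph, so it adds one free generator to $H_1$, which we may take to be $P_j$. Thus $\gamma,P_1,\dots,P_{4m-1}$ is a basis of $H_1(\Gamma)$. As $1$-chains, $P_j=s_j+[x_j,x_{j+1}]-s_{j+1}$, so the spokes cancel in the sum
\[
P_1+\cdots+P_{4m}=m\gamma.
\]
Therefore $H_1(X_m)=H_1(\Gamma)/\langle P_1,\dots,P_{4m-1},m\gamma\rangle\cong\Z/m\Z$.
\end{proof}

\begin{remark}\label{rmk:barycentric}
For the original range $n^{-1/6}\ll p\leq 1-\epsilon$, a $6$-degenerate complex is enough, and then even this construction can be skipped. Take any finite two-dimensional simplicial complex with $H_1\cong\Z/m\Z$. Its barycentric subdivision is the flag complex of the graph that joins two nonempty faces when one contains the other. Listing the faces by increasing dimension shows that it is $6$-degenerate, since a triangle has six nonempty proper faces.
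\end{remark}

\section{Appearance of degenerate complexes in $\Delta(n,p)$}\label{sec:appearance}
We now show that a degenerate complex can be found one vertex at a time.

\begin{proposition}\label{prop:greedy}
Let $X$ be a $d$-degenerate flag complex on $v$ vertices. For all $n\geq v$ and $0<p<1$,
\[
\P\bigl[\Delta(n,p)\text{ has no induced copy of }X\bigr]\leq v\exp\bigl(-\lfloor n/v\rfloor\,p^d(1-p)^v\bigr).
\]
\end{proposition}

\begin{proof}
List the vertices of $X$ as $h_1,\dots,h_v$ so that $h_i$ has $d_i\leq d$ earlier neighbors. Fix disjoint sets $B_1,\dots,B_v\subset\{1,\dots,n\}$ of size $\lfloor n/v\rfloor$. For $i=1,\dots,v$ in turn, let $u_i$ be the least $u\in B_i$ such that, for all $j<i$,
\[
u\text{ is adjacent to }u_j\quad\Longleftrightarrow\quad h_i\text{ is adjacent to }h_j.
\]
Stop if there is no such $u$. If all $v$ steps succeed, then $u_1,\dots,u_v$ induce a copy of $X$, since both complexes are flag.

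The steps before step $i$ depend only on the graph induced on $B_1\cup\dots\cup B_{i-1}$. Condition on any value of this graph for which they succeed. The tests for the different $u\in B_i$ involve disjoint sets of pairs, none of which has been conditioned on. So these vertices pass independently, each with probability
\[
p^{d_i}(1-p)^{i-1-d_i}\geq q:=p^d(1-p)^v.
\]
The procedure therefore stops at step $i$ with probability at most $(1-q)^{\lfloor n/v\rfloor}\leq e^{-\lfloor n/v\rfloor q}$. Summing over $i$ gives the bound.
\end{proof}

\section{Torsion in the Betti table of $I_\Delta$}\label{sec:betti}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v=8m+5$. By Theorem~\ref{thm:Xm} and Proposition~\ref{prop:greedy}, the probability that $\Delta$ has no induced copy of $X_m$ is at most
\[
v\exp\bigl(-\lfloor n/v\rfloor\,p^4\epsilon^v\bigr).
\]
This tends to $0$, because $v$ and $\epsilon$ are fixed and $np^4\to\infty$. The group $H_1(X_m)\cong\Z/m\Z$ has an element of order $\ell$ for every prime $\ell$ dividing $m$, so Fact~\ref{fact:hochster} gives (2). Taking $m=2$ gives (1).
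\end{proof}

The argument also bears on two problems raised in~\cite{BEY}.

\begin{remark}\label{rmk:effective}
Question~7.5 of~\cite{BEY} asks how large $n$ must be for $\ell$-torsion to occur with probability at least $1-\delta$. With $v=8\ell+5$, Proposition~\ref{prop:greedy} shows that it suffices to have
\[
n\geq v\left\lceil\frac{\log(v/\delta)}{p^4(1-p)^v}\right\rceil.
\]
\end{remark}

\begin{remark}\label{rmk:rows}
The torsion found above lies in row $2$, and~\cite[Remark~6.2]{BEY} asks about the later rows. Fix $r\geq 2$. The suspension of a $d$-degenerate flag complex is flag, and listing the two new vertices first shows that it is $(d+2)$-degenerate. So the $(r-2)$-fold suspension of $X_m$ is $2r$-degenerate and has $\tH_{r-1}\cong\Z/m\Z$. If $n^{-1/(2r)}\ll p\leq 1-\epsilon$, then Proposition~\ref{prop:greedy} and Fact~\ref{fact:hochster} show that, with high probability, row $r$ has $\ell$-torsion for every prime $\ell$ dividing $m$.
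\end{remark}

\section{Further Questions}\label{sec:questions}
The number $4$ in Theorem~\ref{thm:Xm} cannot be lowered. Adding a vertex with at most three neighbors attaches a cone over a flag complex on at most three vertices. Every component of such a complex is contractible, so by the Mayer--Vietoris sequence this creates no torsion. Degeneracy alone therefore cannot take us below $n^{-1/4}$.

Counting edges meets a similar barrier at $n^{-1/3}$. Babson~\cite{babson} showed that a connected $2$-complex is homotopy equivalent to a wedge of circles, $2$-spheres, and real projective planes if each of its nonempty subcomplexes has fewer than three times as many edges as vertices. Hochster's formula, however, also sees induced subcomplexes whose size grows with $n$.

\begin{question}
Let $\ell$ be an odd prime and let $1/3<a<1/2$. Do large induced subcomplexes of $\Delta(n,n^{-a})$ produce $\ell$-torsion in the Betti table with high probability?
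\end{question}

Suspension is probably a wasteful way to reach the later rows.

\begin{question}
For $r\geq 3$ and a prime $\ell$, how far can the exponent $1/(2r)$ in Remark~\ref{rmk:rows} be improved?
\end{question}

\end{document}
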